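\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\LT}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Pfin}{\mathcal{P}(\mathbb{N})/{\rm fin}}
\newcommand{\upto}{\upharpoonright}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\dom}{{\rm dom}}
\newcommand{\leqLT}{\leq_{LT}}
\newcommand{\geqLT}{\geq_{LT}}
\newcommand{\eqLT}{\equiv_{LT}}
\newcommand{\lLT}{<_{LT}}
\newcommand{\pair}[1]{\langle #1\rangle}
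\newcommand{\Mer}{{\tt Merlin}}
\newcommand{\Art}{{\tt Arthur}}
\newcommand{\Nim}{{\tt Nimue}}
\newcommand{\ret}{{\tt ret}}
\newcommand{\mix}{{\tt mix}}
\newcommand{\flip}{{\tt flip}}
\newcommand{\EM}{{\tt EM}}

\title[Intervals of Lawvere-Tierney topologies]{Intervals of Lawvere-Tierney topologies on the effective topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kihara proved that no Lawvere-Tierney topology on the effective topos is minimal above the identity.
In this article, we show that the whole lattice of topologies is dense below the double negation, and we examine what its intervals contain.
Every nontrivial interval below the double negation has a subinterval which is a Boolean algebra of cardinality exactly $2^{\aleph_0}$ and contains $\Pfin$.
On the other hand, below any topology other than the identity, there is a sublattice isomorphic to the lattice of all topologies, whose cardinality is $2^{2^{\aleph_0}}$.
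\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Our aim is to find out what lies between two worlds of mathematics when one of them admits more non-computability than the other.
The worlds in question are the subtoposes of Hyland's effective topos \cite{Hyl}.
They correspond to the Lawvere-Tierney topologies on that topos, which form a distributive lattice $\LT$.
The least topology ${\tt Id}$ gives computable mathematics, and the greatest non-degenerate topology $\neg\neg$ gives the topos of sets.
Building on Lee-van Oosten \cite{LvO}, Kihara \cite{Kih} identified $\LT$ with a degree structure defined by a three-player game.
He used this to answer a question of Lee \cite[Open Problem 3.5.18]{Lee}: every topology $\mathbf{k}>{\tt Id}$ has another topology strictly between ${\tt Id}$ and itself.

This leaves two natural problems: whether ${\tt Id}$ can be replaced with an arbitrary topology, and how much can be put in between.
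The closest earlier work is by Kihara and K.~M.~Ng \cite{KNsub}, on the topologies induced by partial single-valued functions.
They showed that this subposet is dense, that its nontrivial intervals contain antichains of size continuum, and that strictly monotone sequences in it have no suprema or infima, respectively.
At the other end of the theory, Kihara and M.~Ng \cite{KNkat,KNlin} found infinite chains and an order-isomorphic copy of $\Pfin$ among the topologies induced by filters, and Abou Samra-Madore \cite{AM} embedded the reversed Turing degrees into $\LT$.
These results concern particular classes of topologies.
We deal with arbitrary ones.
Put $\cc=2^{\aleph_0}$.

\begin{mainthm}
Let $\mathbf{j}<\mathbf{k}\leq\neg\neg$ be Lawvere-Tierney topologies on the effective topos.
\begin{enumerate}
\item There is a topology strictly between $\mathbf{j}$ and $\mathbf{k}$.
\item The interval $[\mathbf{j},\mathbf{k}]$ has a subinterval which is a Boolean algebra of cardinality exactly $\cc$ and contains $\Pfin$ as a subalgebra.
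Under the continuum hypothesis, this subinterval is isomorphic to $\Pfin$.
\item If $\mathbf{j}={\tt Id}$, or more generally if $\mathbf{j}$ is induced by a partial multifunction, then the whole lattice $\LT$ embeds into $[\mathbf{j},\mathbf{k}]$.
In this case $[\mathbf{j},\mathbf{k}]$ has cardinality $2^\cc$, and a lattice embeds into it if and only if it embeds into $\Pow(2^\N)$.
\end{enumerate}
\end{mainthm}

Kihara's theorem is the case $\mathbf{j}={\tt Id}$ of (1).
The case $\mathbf{k}=\neg\neg$ says that no non-classical world is closest to the world of sets.
The conclusion of (3) is the strongest possible embedding statement for an interval of $\LT$, and (2) shows that it does not hold for all $\mathbf{j}$.

In Section \ref{sec:programs}, we recall the game and prove two lemmas on uniform transformations of strategies.
In Sections \ref{sec:density}, \ref{sec:Boolean} and \ref{sec:universal}, we prove (1), (2) and (3), respectively.
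In Section \ref{sec:other}, we construct a topology strictly below $\neg\neg$ which has only $\cc$ topologies above it, and an interval of cardinality $2^\kappa$ for each infinite $\kappa\leq\cc$.

\subsection{Notations}

We assume familiarity with basic computability theory, in particular with the recursion theorem.
Finite objects are identified with their codes.
For strings, $\sigma\preceq\tau$ means that $\sigma$ is an initial segment of $\tau$, and $\sigma\fr\tau$ is the concatenation.
For $x\in 2^\N$, we write $\sigma\prec x$ if $\sigma=x\upto|\sigma|$.

We write $e\cdot a$ for the value of the $e$th partial computable function at $a$.
An assertion such as $e\cdot a\in Y$ includes the assertion that $e\cdot a$ is defined.
By $\lambda a.t$ we mean an index of $a\mapsto t$, computed from the parameters of $t$.
For $X,Y,q\subseteq\N$, put
\begin{align*}
X\oplus Y&=\{\pair{0,a}:a\in X\}\cup\{\pair{1,a}:a\in Y\},\\
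\neg_qX&=\{u\in\N:(\forall a\in X)\;u\cdot a\in q\}.
\end{align*}
A lattice embedding is an injection which preserves binary joins and meets.

\section{Computation with bilayer oracles}\label{sec:programs}

\subsection{Bilayer functions}

A {\em bilayer function} \cite{Kih} is a partial function $f$ from $\N\times\Lambda$ to $\Pow(\N)$, where $\Lambda$ is any set.
Its inputs are written as $(n\mid c)$, where $n$ is the {\em public input} and $c$ is the {\em secret input}.
We write $\ast$ for an input which has only one possible value.
If the secret input is always $\ast$, then we omit it and call $f$ a {\em partial multifunction}.
Ordinary partial functions are regarded as partial multifunctions whose values are singletons.
We say that $f$ is {\em proper} if all of its values are nonempty.

A {\em program} is an index $p$ of a partial computable function on $\N^{<\N}$.
Its argument is the {\em history} of the answers received so far, and its value is a move, either ``query $n$'' or ``declare $v$''.
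A program is run with oracle $f$ as follows.
\Art{} makes the moves prescribed by $p$.
When he queries $n$, his ally \Nim{} must choose $c$ with $(n\mid c)\in\dom(f)$, and their opponent \Mer{} must answer with an element of $f(n\mid c)$.
\Art{} sees this answer, but not $c$.
The strategies of \Nim{} and \Mer{} need not be computable.

For $S\subseteq\N$, let $J_f(S)$ be the set of programs for which \Nim{} has a strategy ensuring that, after finitely many legal queries, either \Art{} declares an element of $S$ or \Mer{} has no legal answer.
Let $p/a$ be a program, computed from $p$ and $a$, whose move at $\tau$ is the move of $p$ at $a\fr\tau$.
Then $J_f(S)$ is the least set $W$ with the following two closure properties:
\begin{itemize}
\item If the first move of $p$ declares an element of $S$, then $p\in W$.
\item If the first move of $p$ queries $n$, and there is $(n\mid c)\in\dom(f)$ such that $p/a\in W$ for all $a\in f(n\mid c)$, then $p\in W$.
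\end{itemize}

We write $\ret(v)$ for the program which declares $v$ at once, and $e[n]$ for the program which computes $e\cdot n$ and then behaves as the program $e\cdot n$.
Note that $(e,n)\mapsto e[n]$ is total.

\begin{definition}
An index $e$ {\em reduces $g$ to $f$} if $e[n]\in J_f(g(n\mid c))$ for all $(n\mid c)\in\dom(g)$.
We write $g\leqLT f$ if such an $e$ exists.
\end{definition}

By the $s$-$m$-$n$ theorem, this is the bilayered Turing reducibility of \cite{Kih}.

\begin{fact}[{\cite[Sections 2--4]{Kih}; see also \cite[Sections 2 and 3]{AM}}]
The map $f\mapsto J_f$ induces an isomorphism from the $\leqLT$-degrees onto $\LT$.
The topology ${\tt Id}$ corresponds to the computable functions.
The topology $\neg\neg$ corresponds to $(\ast\mid b)\mapsto\{b\}$, where $b<2$, and $f\leqLT\neg\neg$ if and only if $f$ is proper.
All other bilayer functions have the greatest degree.
Joins and meets are given by
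\begin{align*}
(f_0\sqcup f_1)(i,n\mid c)&=f_i(n\mid c),\\
(f_0\sqcap f_1)(n_0,n_1\mid c_0,c_1)&=f_0(n_0\mid c_0)\oplus f_1(n_1\mid c_1).
\end{align*}
\end{fact}

Distributivity is immediate from these formulas.
From now on we identify a bilayer function with its degree, and $[f,g]$ always denotes an interval of the full lattice $\LT$.

\subsection{Signalling and backtracking}

It is well known that, if \Nim{} can send a bit to \Art, then she can send any number in unary; see \cite[Section 2]{AM}.
We use the following variant, in which each attempt to send a bit may instead solve the problem at hand.

\begin{lemma}\label{lem:signal}
There is a computable function $\beta$ such that, for any bilayer function $h$ and any nonempty $S\subseteq\N$,
\[p\in J_h(S\oplus\{0\})\cap J_h(S\oplus\{1\})\implies\beta(p)\in J_h(S).\]
\end{lemma}

\begin{proof}
The program $\beta(p)$ performs runs of $p$ numbered $r=0,1,2,\dots$.
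If run $r$ ends with $\pair{0,v}$, it declares $v$.
If run $r$ ends with $\pair{1,1}$, it declares $r$.
If run $r$ ends with $\pair{1,0}$, it starts the next run.
\Nim{} fixes $s\in S$.
She follows her strategy for $S\oplus\{0\}$ in the runs $r<s$, and her strategy for $S\oplus\{1\}$ in run $s$.
Then an element of $S$ is declared by the end of run $s$.
\end{proof}

The second lemma removes an oracle from a computation by backtracking.
It is a form of Friedman's translation \cite{Fri}, and of the interpretation of classical logic by continuations \cite{Gri}.
For $q\subseteq\N$, define the {\em excluded middle relative to $q$} by
\[\EM_q(\ast\mid X)=X\oplus\neg_qX\qquad(X\subseteq\N).\]
We say that an index $\delta$ {\em eliminates $h$ over $q$} if $\delta\cdot n\in\neg_q\neg_qh(n\mid c)$ for all $(n\mid c)\in\dom(h)$.

\begin{lemma}\label{lem:elim}
\begin{enumerate}
\item There is a partial computable function $\theta$ such that, if $\delta$ eliminates $h$ over $q$, $u\in\neg_qS$ and $p\in J_h(S)$, then $\theta(\delta,u,p)\in q$.
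\item There is a single index which eliminates $f$ over $J_f(S)$ for all $f$ and $S$.
\item There is a partial computable function $\gamma$ such that, for all $f$ and $S$, if $q=J_f(S)$ and $p\in J_{f\sqcup\EM_q}(S)$, then $\gamma(p)\in J_f(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the recursion theorem, define
\[
\theta(\delta,u,p)=
\begin{cases}
u\cdot v&\text{if $p$ first declares $v$},\\
(\delta\cdot n)\cdot(\lambda a.\theta(\delta,u,p/a))&\text{if $p$ first queries $n$}.
\end{cases}
\]
The set $\{p:\theta(\delta,u,p)\in q\}$ has the two closure properties defining $J_h(S)$.
For the second one, note that its hypothesis says exactly that $\lambda a.\theta(\delta,u,p/a)\in\neg_qh(n\mid c)$.

(2) Let $(\delta\cdot n)\cdot u$ be the program which queries $n$ and, on receiving $a$, runs the program $u\cdot a$.

(3) If $u\in\neg_q(X\oplus\neg_qX)$, then $\lambda a.u\cdot\pair{0,a}\in\neg_qX$, and therefore
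\[u\cdot\pair{1,\lambda a.u\cdot\pair{0,a}}\in q.\]
This eliminates $\EM_q$ over $q$ by an index independent of $q$.
Together with (2), we get a fixed $\delta$ which eliminates $f\sqcup\EM_q$ over $q=J_f(S)$.
Put $\gamma(p)=\theta(\delta,\lambda v.\ret(v),p)$.
\end{proof}

\section{Density}\label{sec:density}

As in \cite{KNsub}, we weaken an oracle by placing it on a domain which is hard to find.
For single-valued oracles, the queries of a computation are determined by its input, so one can defeat a reduction by removing one of them from the domain.
This is not possible here, since \Nim{} knows the domain and can steer the queries towards it.
Instead, we prepare continuum many almost disjoint domains.
If she can steer the same program towards two of them, then she can send bits.

\begin{theorem}\label{thm:density}
Let $f_0\leqLT f_1\leqLT\cdots$ and $g_0\geqLT g_1\geqLT\cdots$ be proper bilayer functions with $f_i\lLT g_i$ for all $i$.
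Then there is a family $(h_x)_{x\in 2^\N}$ with the following properties:
\begin{enumerate}
\item $f_j\lLT h_x\leqLT g_j$ for all $j$ and $x$.
\item If $u\not\leqLT f_j$ for all $j$, then $u\leqLT h_x$ for only countably many $x$.
\end{enumerate}
In particular, there are at least $\cc$ degrees $h$ with $f_j\lLT h\lLT g_j$ for all $j$.
\end{theorem}

\begin{proof}
Note that $f_j\lLT g_i$ for all $i$ and $j$.
Let $t_i$ be a list of indices reducing $f_i$ and $g_i$ to each of $g_0,\dots,g_i$.
Let $(j(i),e(i))_{i\in\N}$ enumerate $\N^2$.
For each binary string $\sigma$ of length $i$, there is $(n_\sigma\mid c_\sigma)\in\dom(g_i)$ such that
\begin{equation}\label{eq:diag}
e(i)[\pair{\sigma,t_i,1,n_\sigma}]\notin J_{f_{j(i)}}(g_i(n_\sigma\mid c_\sigma)),
\end{equation}
since otherwise $n\mapsto e(i)[\pair{\sigma,t_i,1,n}]$ would reduce $g_i$ to $f_{j(i)}$.
For $i\in\N$, $\sigma=x\upto i$ and $(n\mid c)\in\dom(f_i)$, put
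\[h_x(\sigma,t_i,0,n\mid c)=f_i(n\mid c),\qquad h_x(\sigma,t_i,1,n_\sigma\mid\ast)=g_i(n_\sigma\mid c_\sigma).\]
Elsewhere $h_x$ is undefined.

(1) Clearly $f_j\leqLT h_x$, and \eqref{eq:diag} gives $h_x\not\leqLT f_j$.
To reduce $h_x$ to $g_j$, on an input with $|\sigma|\geq j$, \Art{} uses the appropriate index from the list $t_{|\sigma|}$, which is part of the input.
Each of the finitely many strings $\sigma\prec x$ with $|\sigma|=i<j$ is handled by a fixed reduction of $f_i$ to $g_j$ and a fixed element of $g_i(n_\sigma\mid c_\sigma)$.

(2) Suppose that $u\leqLT h_x$ for uncountably many $x$.
Then $u$ is proper, and a single index $e$ reduces $u$ to $h_{x_0}$ and to $h_{x_1}$ for some $x_0\neq x_1$.
We may assume that $\rho\fr 0\prec x_0$ and $\rho\fr 1\prec x_1$ for some $\rho$.
Let $h^-$ be the common restriction of $h_{x_0}$ and $h_{x_1}$ to the inputs with $\sigma\preceq\rho$.
It consists of $f_0,\dots,f_{|\rho|}$ and finitely many nonempty values, so $h^-\leqLT f_{|\rho|}$.

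Let $p_m$ be the program which simulates $e[m]$ as follows.
It passes on each query whose first component satisfies $\sigma\preceq\rho$.
At a query with $\rho\fr b\preceq\sigma$, it stops and declares $\pair{1,b}$.
If $e[m]$ declares $v$, it declares $\pair{0,v}$.
Fix $(m\mid d)\in\dom(u)$ and $b<2$.
If \Nim{} follows her strategy witnessing $e[m]\in J_{h_{x_b}}(u(m\mid d))$, then every query of $e[m]$ has $\sigma\prec x_b$.
Hence
\[p_m\in J_{h^-}(u(m\mid d)\oplus\{b\}).\]
This holds for both values of $b$, so by Lemma \ref{lem:signal}, $m\mapsto\beta(p_m)$ reduces $u$ to $h^-$.
Thus $u\leqLT f_{|\rho|}$, which proves (2).

Finally, (2) applied to each $g_j$ shows that, for all but countably many $x$, we have $h_x\lLT g_j$ for all $j$.
Applied to each $h_y$, it shows that each degree occurs only countably often in the family.
\end{proof}

Taking constant sequences, we obtain the following.

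\begin{cor}
The interval $[{\tt Id},\neg\neg]$ is dense.
Hence the only covering pair in $\LT$ consists of $\neg\neg$ and the degenerate topology.
Moreover, if $\mathbf{j}<\mathbf{k}\leq\neg\neg$, then every coinitial subset of $(\mathbf{j},\mathbf{k}]$ has at least $\cc$ elements.
\end{cor}

\section{Boolean intervals}\label{sec:Boolean}

\subsection{Keys}\label{sec:keys}

In this section and the next, we build a single domain by finite extensions.
Let $g$ be proper.
A {\em key sequence for $g$} is obtained by choosing, at each stage $i$, an input $(n_i\mid c_i)\in\dom(g)$, a bit $b_i$, and an element $s_i$ of $Q_i:=g(n_i\mid c_i)$.
We put
\[\sigma_i=\pair{b_0,\dots,b_{i-1}},\qquad w_i=\pair{s_0,\dots,s_{i-1}},\qquad k_i=\pair{\sigma_i,w_i,n_i},\]
and call $k_i$ the $i$th {\em key}.
The choice of $s_i$ will always be arbitrary.
Define a partial multifunction $Q$ on the set of keys by $Q(k_i)=Q_i$.
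Then $Q\leqLT g$.
Note that $k_i$ reveals $i$, as well as $b_j$ and $s_j$ for all $j<i$.

\subsection{Two truth values}

To embed $\Pfin$, we need a way of representing truth values which supports the Boolean operations even though \Art{} cannot tell which value he holds.
The idea comes from Krivine's ultrafilter on the characteristic Boolean algebra of a classical realizability model \cite{Kri}, which is defined by a well-foundedness condition.
We give a direct construction.

For $q\subseteq\N$, the operator $X\mapsto\neg_q\neg_qX$ is monotone under inclusion.
Let $V_0(q)\subseteq V_1(q)$ be its least and greatest fixed points.

\begin{lemma}\label{lem:truth}
There are a number $r_\ast$ and total computable functions $\mix$ and $\flip$ such that, for every $q$, the sets $V_0=V_0(q)$ and $V_1=V_1(q)$ satisfy the following:
\begin{enumerate}
\item $r_\ast\in\neg_qV_0$.
\item $\mix(V_a,V_b)\subseteq V_{\min\{a,b\}}$ for $a,b<2$.
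\item $\flip(\neg_qV_a)\subseteq V_{1-a}$ for $a<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\neg$ for $\neg_q$.
Recall that $\neg\neg X\subseteq X$ implies $V_0\subseteq X$, and that $X\subseteq\neg\neg X$ implies $X\subseteq V_1$.
By the recursion theorem, choose $r_\ast$, $\mix$ and $\flip$ so that
\begin{align*}
r_\ast\cdot s&\simeq s\cdot r_\ast,\\
\mix(s,t)\cdot u&\simeq s\cdot\big(\lambda s'.\,t\cdot(\lambda t'.\,u\cdot\mix(s',t'))\big),\\
\flip(u)\cdot u'&\simeq u\cdot\flip(u').
\end{align*}

(1) Put $X=\{s:s\cdot r_\ast\in q\}$.
Then $r_\ast\in\neg X$, and so $\neg\neg X\subseteq X$.
Hence $V_0\subseteq X$, and $r_\ast\in\neg V_0$.

(2) We first show that
\begin{equation}\label{eq:mix}
\mix(X,Y)\subseteq Z\implies\mix(\neg\neg X,\neg\neg Y)\subseteq\neg\neg Z.
\end{equation}
Let $s\in\neg\neg X$, $t\in\neg\neg Y$ and $u\in\neg Z$.
For $s'\in X$, we have $\lambda t'.u\cdot\mix(s',t')\in\neg Y$, so $t$ sends it into $q$.
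Thus the argument of $s$ in the definition of $\mix$ belongs to $\neg X$, and $\mix(s,t)\cdot u\in q$.

By \eqref{eq:mix}, the set $Z=\mix(V_1,V_1)$ satisfies $Z\subseteq\neg\neg Z$, so $Z\subseteq V_1$.
Again by \eqref{eq:mix}, the set $X=\{s:\mix(s,V_1)\subseteq V_0\}$ satisfies $\neg\neg X\subseteq X$, so $\mix(V_0,V_1)\subseteq V_0$.
The same argument in the second variable gives $\mix(V_1,V_0)\subseteq V_0$.
The remaining case follows from $V_0\subseteq V_1$.

(3) If $\flip(\neg X)\subseteq Y$, $u\in\neg Y$ and $u'\in\neg X$, then $u\cdot\flip(u')\in q$.
That is,
\begin{equation}\label{eq:flip}
\flip(\neg X)\subseteq Y\implies\flip(\neg Y)\subseteq\neg\neg X.
\end{equation}
Put $Y=\flip(\neg V_0)$.
By \eqref{eq:flip}, $\flip(\neg Y)\subseteq V_0$.
By \eqref{eq:flip} again, $Y=\flip(\neg V_0)\subseteq\neg\neg Y$.
Hence $\flip(\neg V_0)\subseteq V_1$, and a third application gives $\flip(\neg V_1)\subseteq V_0$.
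\end{proof}

\subsection{A Boolean algebra inside every interval}

\begin{theorem}\label{thm:Boolean}
Let $f\lLT g$ be proper.
Then there are $f'$ and $g'$ with $f\leqLT f'\lLT g'\leqLT g$ such that $[f',g']$ is a Boolean algebra of cardinality $\cc$ which contains $\Pfin$ as a subalgebra.
\end{theorem}

\begin{proof}
Given a key sequence for $g$, put $q_i=J_f(Q_i)$, and define
\[E(k_i\mid X)=X\oplus\neg_{q_i}X\quad(X\subseteq\N),\qquad f'=f\sqcup E,\qquad g'=f\sqcup Q.\]
If $s\in Q_i$, then $\hat{s}:=\pair{1,\lambda a.\ret(s)}$ belongs to $E(k_i\mid X)$ for every $X$.
Hence $E\leqLT Q$, and $f\leqLT f'\leqLT g'\leqLT g$.
Let $(m(i),e(i))_{i\in\N}$ enumerate, without repetition, all pairs $(m,e)$ with $e\leq m$.

\begin{claim}\label{cl:keys}
The key sequence can be chosen so that $e(i)[k_i]\notin J_{f'}(Q_i)$ for all $i$.
\end{claim}

\begin{proof}
At stage $i$, we know $\sigma_i$ and $w_i$.
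For $n\in\N$, let $p_n$ be the following program, intended for an oracle of the form $f\sqcup\EM_q$.
It simulates $e(i)[\pair{\sigma_i,w_i,n}]$ and passes on all queries to $f$.
It treats a query $\pair{\sigma,w,n'}$ to $E$ as follows:
\begin{itemize}
\item If $|\sigma|=j<i$, it supplies the answer $\hat{s}_j$ itself.
\item If $|\sigma|=i$, it queries $\EM_q$ and supplies the answer received.
\item If $|\sigma|>i$, it stops and declares $\pair{1,\sigma(i)}$.
\end{itemize}
If the simulated program declares $v$, then $p_n$ declares $\pair{0,v}$.
The map $n\mapsto p_n$ is computable and does not depend on $q$.

There are $(n\mid c)\in\dom(g)$ and $b<2$ such that
\begin{equation}\label{eq:stage}
p_n\notin J_{f\sqcup\EM_q}(g(n\mid c)\oplus\{b\}),\quad\text{where }q=J_f(g(n\mid c)).
\end{equation}
Indeed, otherwise $n\mapsto\gamma(\beta(p_n))$ would reduce $g$ to $f$, by Lemmas \ref{lem:signal} and \ref{lem:elim}(3).
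Put $(n_i\mid c_i)=(n\mid c)$ and $b_i=b$.

After all stages are complete, suppose that $e(i)[k_i]\in J_{f'}(Q_i)$, and let \Nim{} use a strategy witnessing this in the simulation $p_{n_i}$.
Then each simulated query to $E$ is some key $k_j$.
For $j\leq i$ it receives a legal answer, and for $j>i$ the simulation declares $\pair{1,b_i}$.
Hence $p_{n_i}\in J_{f\sqcup\EM_{q_i}}(Q_i\oplus\{b_i\})$, contrary to \eqref{eq:stage}.
\end{proof}

Fix such a key sequence.
For a sequence $R=(R_i)_{i\in\N}$ of subsets of $\N$, define
\[Q_R(k_i,r)=Q_i\quad(r\in R_i),\qquad H_R=f'\sqcup Q_R.\]
As $Q_R\leqLT Q$, we have $H_R\in[f',g']$.

\begin{claim}\label{cl:normal}
If $h\in[f',g']$, then $h\eqLT H_R$, where $R_i=J_h(Q_i)$.
\end{claim}

\begin{proof}
We have $Q_R\leqLT h$, by running the program $r$ on input $(k_i,r)$.
Thus $H_R\leqLT h$.
By distributivity, $h\eqLT h\sqcap g'\eqLT f\sqcup(h\sqcap Q)$, so it remains to reduce $h\sqcap Q$ to $E\sqcup Q_R$.

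Given inputs $(n\mid c)$ for $h$ and $k_i$ for $Q$, \Art{} queries $E$ at $k_i$, and \Nim{} chooses $X=h(n\mid c)$.
An answer $\pair{0,a}$ gives an element of $h(n\mid c)$, and we are done.
Suppose that the answer is $\pair{1,d}$, so that $d\cdot a\in J_f(Q_i)$ for all $a\in h(n\mid c)$.
\Art{} writes down the following program $r$: query $h$ at $n$, and on receiving $a$, run $d\cdot a$ by means of a fixed reduction of $f$ to $h$.
The secret input $c$ shows that $r\in J_h(Q_i)=R_i$.
Hence \Art{} can query $Q_R$ at $(k_i,r)$, and he obtains an element of $Q_i$.
\end{proof}

In particular, $[f',g']$ has at most $\cc$ elements.
Next we record three properties of $Q_R$, where $(R\times R')_i=R_i\times R'_i$.
\begin{itemize}
\item[(a)] If one partial computable function maps $R_i$ into $R_i'$ for all $i$, then $Q_R\leqLT Q_{R'}$.
\item[(b)] If one partial computable function maps $R_i$ into $q_i$ for all but finitely many $i$, then $Q_R\leqLT f$.
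\item[(c)] $Q_R\sqcap Q_{R'}\leqLT Q_{R\times R'}$.
\end{itemize}
Here (a) is clear.
In (b), one runs the program obtained, and uses the constants $s_i$ at the exceptional keys.
For (c), let $(k_i,r)$ and $(k_j,r')$ be given.
If $i=j$, query $(k_i,\pair{r,r'})$.
Otherwise, the later key contains a solution for the earlier one.

Put $(\neg R)_i=\neg_{q_i}R_i$.
By (b) and (c), we have $Q_R\sqcap Q_{\neg R}\leqLT f$, so $H_R\sqcap H_{\neg R}\eqLT f'$.
Moreover, any element of $E(k_i\mid R_i)$ provides a legal query to either $Q_R$ or $Q_{\neg R}$ at the key $k_i$.
Thus $H_R\sqcup H_{\neg R}\eqLT g'$.
By Claim \ref{cl:normal}, the interval $[f',g']$ is therefore a Boolean algebra.

Finally, for $A\subseteq\N$, put $\pi(A)=H_{R^A}$, where
\[R^A_i=\begin{cases}V_1(q_i)&\text{if }m(i)\in A,\\ V_0(q_i)&\text{if }m(i)\notin A.\end{cases}\]
By (a), $\pi$ is monotone.
By (b) and Lemma \ref{lem:truth}(1), $\pi(A)\eqLT f'$ for finite $A$.
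By (a), (c) and Lemma \ref{lem:truth}(2), $\pi$ preserves meets.
By (a) and Lemma \ref{lem:truth}(3), the complement of $\pi(A)$ lies below $\pi(\N\setminus A)$.
The two are equal, since $\pi(A)\sqcap\pi(\N\setminus A)\eqLT f'$.
Hence $\pi$ is a Boolean homomorphism.

Suppose that $A$ is infinite and that $e$ reduces $Q_{R^A}$ to $f'$.
The number $r=\flip(r_\ast)$ belongs to $V_1(q_i)$ for all $i$.
Thus, for $e'=\lambda k.e[\pair{k,r}]$, we have $e'[k_i]\in J_{f'}(Q_i)$ whenever $m(i)\in A$.
Since $A$ is infinite, there is $i$ with $m(i)\in A$ and $e(i)=e'$.
This contradicts Claim \ref{cl:keys}.
So the kernel of $\pi$ is exactly the ideal of finite sets.
Consequently $\Pfin$ embeds into $[f',g']$, which is thus nontrivial and has exactly $\cc$ elements.
\end{proof}

We combine this with the following classical results.

\begin{fact}[{Parovi\v{c}enko \cite{Par}; see \cite[Section 5]{Kop}}]\label{fact:Par}
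Every Boolean algebra of cardinality at most $\aleph_1$ embeds into $\Pfin$.
Under the continuum hypothesis, a Boolean algebra of cardinality $\cc$ is isomorphic to $\Pfin$ if it has the following property: whenever $a_0\leq a_1\leq\cdots$ and $b_0\geq b_1\geq\cdots$ satisfy $a_i<b_i$ for all $i$, there is $x$ with $a_i<x<b_i$ for all $i$.
\end{fact}

\begin{cor}\label{cor:CH}
Every distributive lattice of cardinality at most $\aleph_1$ embeds into every nontrivial interval of $[{\tt Id},\neg\neg]$.
Under the continuum hypothesis, every such interval has a subinterval isomorphic to $\Pfin$, and a lattice embeds into all such intervals if and only if it is distributive and has cardinality at most $\cc$.
\end{cor}

\begin{proof}
A distributive lattice of cardinality at most $\aleph_1$ embeds into a Boolean algebra of cardinality at most $\aleph_1$.
The Boolean algebra in Theorem \ref{thm:Boolean} is an interval of $\LT$, so it has the interpolation property by Theorem \ref{thm:density}.
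Now apply Fact \ref{fact:Par}.
\end{proof}

\section{Universal intervals}\label{sec:universal}

\subsection{An upper bound}

We first bound what can be found in $\LT$ at all.

\begin{prop}\label{prop:upper}
The lattice $\LT$ embeds into $\Pow(2^\N)$.
\end{prop}

\begin{proof}
For a sequence $\bar{q}=(q_e)_{e\in\N}$ of subsets of $\N$, define $M_{\bar q}(d\mid S)=S$ on those pairs such that $d\in\neg_{q_e}\neg_{q_e}S$ for all $e$.
There are at most $\cc$ pairs $(P,\bar q)$ such that $P$ is a partial multifunction and $P\not\leqLT M_{\bar q}$.
For each of them, choose a prime filter of $\LT$ which contains $P$ and omits $M_{\bar q}$.
Sending a degree to the set of chosen filters containing it is a lattice homomorphism.
To see that it is injective, it suffices to find, for $g\not\leqLT f$, such a pair with $P\leqLT g$ and $f\leqLT M_{\bar q}$.

For each $e$, there is $(n_e\mid c_e)\in\dom(g)$ with $e[\pair{e,n_e}]\notin J_f(g(n_e\mid c_e))$.
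Put $P(e,n_e)=g(n_e\mid c_e)$ and $q_e=J_f(P(e,n_e))$.
Then $P\leqLT g$ and $P\not\leqLT f$.
If $\delta$ is the index in Lemma \ref{lem:elim}(2), then the query $(\delta\cdot n\mid f(n\mid c))$ shows that $f\leqLT M_{\bar q}$.
Moreover, an index of the identity eliminates $M_{\bar q}$ over every $q_e$.
By Lemma \ref{lem:elim}(1) with $u=\lambda v.\ret(v)$, a reduction of $P$ to $M_{\bar q}$ would give a reduction of $P$ to $f$.
Hence $P\not\leqLT M_{\bar q}$.
\end{proof}

\subsection{Intervals above a partial multifunction}

We now attain this bound.
To each real $y$ we attach a set of numbers, the {\em tokens valid for $y$}.
The oracle associated with $A\subseteq 2^\N$ can be forced to produce a token valid for $y$ whenever $y\in A$.
Given two distinct reals, it can always be forced to produce a token valid for one of them, but \Mer{} decides which.

\begin{theorem}\label{thm:universal}
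Let $f\lLT g$ be proper, where $f$ is a partial multifunction.
Then the lattice $\Pow(2^\N)$ embeds into $[f,g]$.
\end{theorem}

\begin{proof}
We will construct a key sequence for $g$, together with sets $T_{i,y}\subseteq Y_i\subseteq\N$ for $i\in\N$ and $y\in 2^\N$.
For $A\subseteq 2^\N$, put
\[h_A(k_i,F,\ell\mid y_0,\dots,y_{\ell-1})=Q_i\oplus\{\pair{r,a}:r<\ell\text{ and }a\in T_{i,y_r}\}.\]
This is defined when $\ell\geq 2$, $F$ is a finite subset of $Y_i$, and at least one of the following holds:
\begin{itemize}
\item the reals $y_0,\dots,y_{\ell-1}$ are not all equal;
\item $y_0\in A$;
\item $F\cap T_{i,y_0}\neq\emptyset$.
\end{itemize}
We call $a$ the {\em token} of the answer $\pair{1,\pair{r,a}}$.
Clearly $h_A\leqLT Q\leqLT g$, and $A\subseteq B$ implies $h_A\leqLT h_B$.

\begin{claim}
The map $A\mapsto f\sqcup h_A$ is a lattice homomorphism.
\end{claim}

\begin{proof}
We first reduce $h_{A\cup B}$ to $h_A\sqcup h_B$.
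An input $(k_i,F,\ell\mid\bar y)$ for $h_{A\cup B}$ belongs to the domain of at least one of $h_A$ and $h_B$.
\Art{} queries both at $(k_i,F,\ell)$.
Each time, \Nim{} uses $\bar y$ if this is legal, and some non-constant tuple otherwise.
If an element of $Q_i$ is returned, we are done.
Otherwise \Art{} receives tokens $a,b\in Y_i$.
If $\bar y$ is constant, then one of them belongs to $T_{i,y_0}$.
So in all cases $(k_i,\{a,b\},\ell\mid\bar y)$ is a legal query to $h_A$, and its answer solves the given input.

Next we reduce $h_A\sqcap h_B$ to $h_{A\cap B}$.
Let $(k_i,F,\ell\mid\bar y)$ and $(k_j,F',\ell'\mid\bar y')$ be inputs for $h_A$ and $h_B$, respectively.
If $i\neq j$, the later key contains a solution for the earlier one.
If $i=j$, then $(k_i,F\cup F',\ell+\ell'\mid\bar y\fr\bar y')$ is a legal query to $h_{A\cap B}$.
Indeed, if all the reals are equal to $y$ and $F\cup F'$ misses $T_{i,y}$, then $y\in A$ and $y\in B$.
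Any answer yields a solution to one of the two inputs, and \Art{} sees which.
The claim follows by distributivity.
\end{proof}

At stage $i$, we ensure that the index $i$ does not reduce $h_A$ to $f\sqcup h_B$ for any $A\not\subseteq B$.
Since $(k_i,\emptyset,2\mid z,z)\in\dom(h_A)$ for $z\in A$, it is enough to ensure that
\begin{equation}\label{eq:req}
i[\pair{k_i,\emptyset,2}]\notin J_{f\sqcup h_B}\big(Q_i\oplus(\{0,1\}\times T_{i,z})\big)\quad\text{whenever }z\notin B.
\end{equation}

\medskip\noindent
{\em The search.}
For $n\in\N$, put $k=\pair{\sigma_i,w_i,n}$.
We describe a program $D_n$ with oracle $f$ which explores a tree of histories of the program $i[\pair{k,\emptyset,2}]$.
It starts from the empty history.
It dovetails the generation of histories with the computation of the moves at all histories generated so far.
Let $Y(\tau)$ be the finite set of tokens supplied along $\tau$ under rule (c) below.
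When the move at $\tau$ converges, $D_n$ acts as follows.
\begin{itemize}
\item[(a)] If the move is a query to $f$, then $D_n$ makes this query. If the answer is $a$, the only child of $\tau$ is $\tau\fr a$.
\item[(b)] If it is a query to the second oracle whose first component is $k_j$ for some $j<i$, the only child is $\tau\fr\pair{0,s_j}$.
\item[(c)] If it is a query $(k,F,\ell)$ to the second oracle with $\ell\geq 2$ and $F\subseteq Y(\tau)$, the children are $\tau\fr\pair{1,\pair{r,a}}$ for all $r<\ell$ and $a\in\N$.
\item[(d)] If it declares $\pair{1,\pair{r,a}}$ with $a\in Y(\tau)$, then $\tau$ has no children.
\item[(e)] If it declares $\pair{0,v}$, then $D_n$ stops and declares $v$.
\item[(f)] In every other case, $\tau$ has no children.
\end{itemize}

The map $n\mapsto D_n$ is computable.
Since $g\not\leqLT f$, we can choose $(n_i\mid c_i)\in\dom(g)$ so that $D_{n_i}\notin J_f(Q_i)$.
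As $f$ is a partial multifunction, \Nim{} has no choices to make.
Hence there is a run of $D_{n_i}$, in which all answers are legal, that makes a query outside $\dom(f)$, declares a number outside $Q_i$, or continues forever.
Fix such a run.
Call a history generated in it {\em bad} if its move has been found to fall under (f), under (a) with a query outside $\dom(f)$, or under (e) with $v\notin Q_i$.

\medskip\noindent
{\em Case 1: some history $\tau$ is bad.}
Put $Y_i=T_{i,y}=Y(\tau)$ for all $y$.
If the move at $\tau$ is a query to the second oracle whose first component is $\pair{\sigma,w,n'}$ with $|\sigma|>i$, choose $b_i\neq\sigma(i)$, so that this component will never be a key.
Otherwise put $b_i=0$.

Whatever $B$ is and whatever legal moves \Nim{} makes, the answers in $\tau$ are legal for \Mer.
So he can drive the play to $\tau$, unless his opponents break a rule earlier.
At $\tau$, \Art{} loses.
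This is clear under (a) and (e).
Under (f), the move is malformed, or is a query whose first component is not a key, or is a query $(k_i,F,\ell)$ with $\ell<2$ or $F\not\subseteq Y_i$, or declares a value outside $Q_i\oplus(\{0,1\}\times Y_i)$.
Thus \eqref{eq:req} holds.

\medskip\noindent
{\em Case 2: no history is bad.}
Then the run continues forever.
So every convergent move in the tree is eventually processed, and it falls under one of (a)--(d).
Let $X_y$ be the set of codes of finite initial segments of $y$.
Put $b_i=0$, $Y_i=\N$ and $T_{i,y}=\N\setminus X_y$.

Let $z\notin B$.
We show that \Mer{} can keep the history $\tau$ in the tree while maintaining $Y(\tau)\subseteq X_z$.
Under (a) and (b), he moves to the only child.
Under (c), we have $F\subseteq X_z$, so $F\cap T_{i,z}=\emptyset$.
As $z\notin B$, a legal tuple $\bar y$ of \Nim{} must have $y_r\neq z$ for some $r$.
\Mer{} chooses $a\in X_z\setminus X_{y_r}$ and gives the legal answer $\pair{1,\pair{r,a}}$.
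If \Art{} ever declares a value in this play, he does so under (d), and his token belongs to $X_z=\N\setminus T_{i,z}$.
Thus \eqref{eq:req} holds again.

\medskip
Therefore the homomorphism $A\mapsto f\sqcup h_A$ is injective.
\end{proof}

\begin{cor}\label{cor:universal}
For $f$ and $g$ as in Theorem \ref{thm:universal}, the lattices $[f,g]$, $\LT$ and $\Pow(2^\N)$ embed into each other.
In particular, below every topology other than ${\tt Id}$, there are exactly $2^\cc$ topologies, and among them there is a sublattice isomorphic to $\LT$.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:upper} and Theorem \ref{thm:universal}.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
The same conclusion holds for arbitrary proper $f\lLT g$, provided that some partial multifunction $h$ satisfies $f\leqLT h$ and $g\not\leqLT h$.
Indeed, by distributivity, the subinterval $[g\sqcap h,g]$ of $[f,g]$ is isomorphic to $[h,g\sqcup h]$.
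\end{remark}

\section{Other intervals}\label{sec:other}

\subsection{A small final segment}

Every nontrivial initial segment of $[{\tt Id},\neg\neg]$ has $2^\cc$ elements.
The corresponding statement for final segments is false.

\begin{prop}
There is $f\lLT\neg\neg$ such that every $h$ with $f\leqLT h\lLT\neg\neg$ is the join of $f$ and a partial single-valued function.
Hence $[f,\neg\neg]$ has exactly $\cc$ elements.
\end{prop}

\begin{proof}
We construct a partial function $o$ from $\N^2$ to $\{0,1\}$, and put $f=o\sqcup E$, where
\[E(\ast\mid X,b)=X\oplus\{t:(\forall a\in X)\;o(t,a)=b\}\qquad(X\subseteq\N,\ b<2).\]
This is proper for any $o$.
Below, $\pi$ ranges over the four maps from $\{0,1\}$ to itself.
Define sets $W_0$ and $W_1$ of programs by simultaneous induction, putting $p$ into $W_i$ in the following cases:
\begin{itemize}
\item[(a)] The first move of $p$ declares $i$.
\item[(b)] It queries $o$ at $(\pair{p',\pi},a)$, and for some $j<2$ we have $p'/\pair{0,a}\in W_j$ and $p/\pi(j)\in W_i$.
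\item[(c)] It queries $E$, and for some $b<2$ we have $p/\pair{1,\pair{p,\pi}}\in W_i$ for all $\pi$ with $\pi(i)=b$.
\end{itemize}
These clauses are monotone and do not refer to the values of $o$.

We show by induction on the stages that $W_0\cap W_1=\emptyset$.
Suppose that the sets of earlier stages are disjoint and that $p$ qualifies for both sets.
This is impossible under (a).
Under (b), the number $j$ is unique, so $p/\pi(j)$ was already in both sets.
Under (c), let $b_0$ and $b_1$ be the two witnesses, and take $\pi$ with $\pi(i)=b_i$.
Then $p/\pair{1,\pair{p,\pi}}$ was already in both sets.

Thus we may define $o(\pair{p,\pi},a)=\pi(j)$ when $p/\pair{0,a}\in W_j$.
The set $W_i$ has the closure properties defining $J_f(\{i\})$.
Only queries to $E$ need an argument.
Suppose that $p$ first queries $E$ and that $p/v\in W_i$ for all $v\in E(\ast\mid X,b)$.
If $\pi(i)=b$, then $o(\pair{p,\pi},a)=b$ for all $a\in X$, so $\pair{1,\pair{p,\pi}}\in E(\ast\mid X,b)$.
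Hence (c) applies.
Therefore $J_f(\{0\})\cap J_f(\{1\})=\emptyset$, which means that $f\lLT\neg\neg$.

Now let $f\leqLT h\lLT\neg\neg$.
Define a partial function by $h^\flat(p)=b$ if $b<2$ and $p\in J_h(\{b\})$.
Clearly $h^\flat\leqLT h$.
Let $p_n$ be the following program with oracle $E\sqcup h^\flat$.
It queries $E$.
On the answer $\pair{0,a}$, it declares $\pair{0,a}$.
On the answer $\pair{1,t}$, it declares $\pair{1,h^\flat(r)}$, where $r$ is the program ``query $h$ at $n$, and on receiving $a$, compute and declare $o(t,a)$'', written by means of a fixed reduction of $o$ to $h$.
For $(n\mid c)\in\dom(h)$ and either $b<2$, the secret input $(h(n\mid c),b)$ for $E$ shows that $p_n\in J_{E\sqcup h^\flat}(h(n\mid c)\oplus\{b\})$.
By Lemma \ref{lem:signal}, $h\leqLT E\sqcup h^\flat$, and so $h\eqLT f\sqcup h^\flat$.
The lower bound on the cardinality is given by Theorem \ref{thm:density}.
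\end{proof}

\subsection{Intermediate cardinalities}

One might expect that $\cc$ and $2^\cc$ are the only cardinalities of nontrivial intervals below $\neg\neg$.
We show that this cannot be proved.
We use Pitts' oracle ${\tt Cofinite}(\ast\mid n)=\{m\in\N:m\geq n\}$; see \cite[Section 5.2]{Kih}.

\begin{prop}\label{prop:kappa}
For every infinite cardinal $\kappa\leq\cc$, some interval of $[{\tt Id},\neg\neg]$ has exactly $2^\kappa$ elements.
\end{prop}

\begin{proof}
Let $s\colon\N\times 2^{<\N}\to 2$.
For $i\in\N$ and $z\in 2^\N$, let $\alpha_{i,z}$ be the total function which codes $z$ and $s$, except that the values $s(i,\sigma)$ with $\sigma\not\prec z$ are replaced by $0$.
Put
\begin{gather*}
O_{i,z}=\alpha_{i,z}\sqcup{\tt Cofinite},\qquad T_{i,z}=\{\pair{\sigma,s(i,\sigma)}:\sigma\not\prec z\},\\
q_{i,z}=J_{O_{i,z}}(T_{i,z}).
\end{gather*}
The set $q_{i,z}$ is defined by a monotone induction which is arithmetical in $(s,z)$.
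So the set $B_e=\{(s,z):(\forall i)\;e\cdot i\in q_{i,z}\}$ is coanalytic, and it and its sections have the Baire property \cite[21.6]{Kec}.

Suppose that, for some $z$, the section $\{s:(s,z)\in B_e\}$ is comeager in a nonempty basic open set $U$.
Choose $i$ such that $U$ does not constrain $s(i,\cdot)$.
Flipping all values $s(i,\sigma)$ with $\sigma\not\prec z$ is a homeomorphism of $U$, so some $s$ and its image both lie in the section.
They give the same oracle $O_{i,z}$ and disjoint sets $T_{i,z}$.
\Nim{} can follow both of her strategies at once, by always playing the larger of the two bounds.
Then $e\cdot i$ declares an element of both sets, which is absurd.
Hence all these sections are meager.
By the Kuratowski-Ulam theorem \cite[8.41]{Kec}, we can fix $s$ and a set $Z\subseteq 2^\N$ of cardinality $\kappa$ such that $(s,z)\notin\bigcup_eB_e$ for all $z\in Z$.

For $A\subseteq Z$, define proper bilayer functions by
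\[E(j\mid y,X)=X\oplus\neg_{q_{j,y}}X\quad(y\in Z),\qquad G_A(j\mid y)=q_{j,y}\quad(y\in A).\]
We show that $[E,E\sqcup G_Z]$ is as required.

For $h$ in this interval, define $h^\flat(j,r\mid y)=q_{j,y}$ for $y\in Z$ and $r\in J_h(q_{j,y})$.
Then $h^\flat\leqLT h\eqLT E\sqcup(h\sqcap G_Z)$.
Given inputs $(n\mid c)$ for $h$ and $(j\mid y)$ for $G_Z$, query $E(j\mid y,h(n\mid c))$.
An answer $\pair{0,a}$ solves the first input.
An answer $\pair{1,d}$ gives the program ``query $n$, and on receiving $a$, declare $d\cdot a$'' in $J_h(q_{j,y})$, so $h^\flat$ solves the second.
Thus $h\eqLT E\sqcup h^\flat$.
Since $h^\flat$ is determined by $\kappa$ subsets of $\N$, the interval has at most $2^\kappa$ elements.

For the lower bound, we compute from $i$ and $j$ a program $P_{i,j}$ with the following property.
For any $y$ and $z$, when it is run with oracle $O_{i,z}$, \Nim{} can force it to declare an index $d$ such that
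\begin{equation}\label{eq:transfer}
d\cdot p\in q_{j,y}\quad\text{whenever }p\in q_{i,z}\text{ or }(j,y)\neq(i,z).
\end{equation}
If $j\neq i$, then $P_{i,j}$ reads $s(j,\sigma)$ for the two strings $\sigma$ of length one.
The program $d\cdot p$ reads $y(0)$ from its own oracle $O_{j,y}$, and declares the stored pair $\pair{\sigma,s(j,\sigma)}$ with $\sigma\not\prec y$.
If $j=i$, then $P_{i,j}$ obtains $m$ from ${\tt Cofinite}$, and reads $\sigma=z\upto m$ and $s(i,\sigma)$.
If $y\neq z$, \Nim{} makes $m$ so large that $\sigma\not\prec y$.
The program $d\cdot p$ tests whether $\sigma\prec y$.
If so, it runs $p$, and otherwise it declares $\pair{\sigma,s(i,\sigma)}$.
In both cases \eqref{eq:transfer} holds.

Now let $A,B\subseteq Z$ and $z\in A\setminus B$.
We eliminate $E\sqcup G_B$ over $q_{i,z}$, uniformly in $i$.
Suppose that a query has public input $j$, and that $u$ maps its value into $q_{i,z}$.
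Return the program which first runs $P_{i,j}$ to obtain $d$, and then runs
\[u\cdot\pair{1,\lambda a.d\cdot(u\cdot\pair{0,a})}\quad\text{for $E$},\qquad u\cdot(d\cdot 0)\quad\text{for $G_B$}.\]
By \eqref{eq:transfer} and $z\notin B$, this program belongs to $q_{i,z}$.
If $G_A\leqLT E\sqcup G_B$, then Lemma \ref{lem:elim}(1), applied with $S=q=q_{i,z}$ and the identity map, computes an element of $q_{i,z}$ from $i$.
This contradicts the choice of $Z$.
Hence the $2^\kappa$ degrees $E\sqcup G_A$ are distinct.
\end{proof}

\begin{cor}
If {\rm ZFC} is consistent, then it does not decide whether every nontrivial interval of $[{\tt Id},\neg\neg]$ has cardinality $\cc$ or $2^\cc$.
\end{cor}

\begin{proof}
The statement holds under the generalized continuum hypothesis, by Theorem \ref{thm:density} and Proposition \ref{prop:upper}.
By Proposition \ref{prop:kappa}, it fails if $\cc<2^{\aleph_1}<2^\cc$, which is consistent by Easton's theorem.
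\end{proof}

\section{Future work}

Corollary \ref{cor:CH} identifies the lattices common to all nontrivial intervals only under the continuum hypothesis.
Without it, we know that this class contains the sublattices of $\Pfin$, and that it consists of distributive lattices of cardinality at most $\cc$.

\begin{question}
Is there a description in {\rm ZFC} of the lattices which embed into every nontrivial interval of $[{\tt Id},\neg\neg]$?
\end{question}

The lower endpoints of our intervals of cardinality $\cc$ are presented with continuum many secret inputs, while the lower endpoint in Theorem \ref{thm:universal} has only one.
We do not know what happens in between.

\begin{question}
Does Theorem \ref{thm:universal} remain true when $f$ is a bilayer function with countably many secret inputs?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM}
J.~Abou Samra and D.~A.~Madore.
An order-reversing embedding of Turing degrees into Arthur-Nimue-Merlin degrees.
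arXiv:2603.19946, 2026.

\bibitem{Fri}
H.~Friedman.
Classically and intuitionistically provably recursive functions.
In {\em Higher Set Theory}, Lecture Notes in Math.~669, pages 21--27. Springer, 1978.

\bibitem{Gri}
T.~G.~Griffin.
A formulae-as-types notion of control.
In {\em Proceedings of POPL '90}, pages 47--58. ACM, 1990.

\bibitem{Hyl}
J.~M.~E.~Hyland.
The effective topos.
In {\em The L.E.J.~Brouwer Centenary Symposium}, pages 165--216. North-Holland, 1982.

\bibitem{Kec}
A.~S.~Kechris.
{\em Classical Descriptive Set Theory}.
Graduate Texts in Mathematics 156. Springer, 1995.

\bibitem{Kih}
T.~Kihara.
Lawvere-Tierney topologies for computability theorists.
{\em Trans. Amer. Math. Soc. Ser.~B}, 10:48--85, 2023. arXiv:2106.03061.

\bibitem{KNsub}
T.~Kihara and K.~M.~Ng.
The subTuring degrees.
arXiv:2411.06043, 2024.

\bibitem{KNkat}
T.~Kihara and M.~Ng.
The game-theoretic Kat\v{e}tov order and idealised effective subtoposes.
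arXiv:2602.08138, 2026.

\bibitem{KNlin}
T.~Kihara and M.~Ng.
The gamified Kat\v{e}tov order is not linear (in fact, very much not so).
Preprint, 2026.

\bibitem{Kop}
S.~Koppelberg.
{\em Handbook of Boolean Algebras, Vol.~1}.
North-Holland, 1989.

\bibitem{Kri}
J.-L.~Krivine.
On the structure of classical realizability models of ZF.
arXiv:1408.1868, 2014.

\bibitem{Lee}
S.~Lee.
Subtoposes of the effective topos.
Master's thesis, Utrecht University, 2011. arXiv:1112.5325.

\bibitem{LvO}
S.~Lee and J.~van Oosten.
Basic subtoposes of the effective topos.
{\em Ann. Pure Appl. Logic}, 164:866--883, 2013.

\bibitem{Par}
I.~I.~Parovi\v{c}enko.
On a universal bicompactum of weight $\aleph$.
{\em Dokl. Akad. Nauk SSSR}, 150:36--39, 1963.

\end{thebibliography}

\end{document}
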